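\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{Closing flats in buildings with the Weyl distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ciobotaru's theorem that a closed, co-compact,
type-preserving group of automorphisms of a locally finite building
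contains a compact-by-$\ZZ^d$ subgroup, where $d$ is the dimension of a
maximal flat. A free abelian subgroup of the Weyl group is lifted directly,
by means of the Weyl distance and the pigeonhole principle. All Coxeter
types are treated at once, and neither strongly regular elements, nor
rank-one isometries, nor centralizers are needed.
\end{abstract}

\section{Introduction}

By a theorem of Prasad and Raghunathan~\cite{PR72}, the real rank of a
semi-simple Lie group is attained by a free abelian subgroup of each of its
lattices. Gromov~\cite[Section~$6.B_3$]{Gr93} asked whether the analogous
statement holds in non-positive curvature.

\begin{definition}
A \textbf{$d$--flat} of a $\CAT(0)$ space is an isometrically embedded copy
of Euclidean $d$--space. It is \textbf{periodic} for a group of isometries
if its stabilizer acts co-compactly on it. A topological group $H$ is
\textbf{compact-by-$\ZZ^d$} if $H/K\cong\ZZ^d$ for some compact normal
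subgroup $K$.
\end{definition}

\begin{problem}[Flat closing]
Suppose that a discrete group acts properly and co-compactly on a proper
$\CAT(0)$ space containing a $d$--flat. Must it have a subgroup isomorphic
to $\ZZ^d$?
\end{problem}

For discrete groups acting on Euclidean buildings, periodic apartments were
constructed by Mozes~\cite{Mo95} and Ballmann--Brin~\cite{BB95}.
Caprace--Haglund~\cite{CH09} solved the problem for Coxeter groups, and
Ciobotaru~\cite{Ci14} then treated all locally finite buildings, allowing
the group to be non-discrete.

Her proof follows the strategy of \cite{PR72} and of
Caprace--Zadnik~\cite{CZ13}. She passes to a residue and splits it into
irreducible factors. Using Caprace--Ciobotaru~\cite{CC15} and
Caprace--Fujiwara~\cite{CF10}, she constructs an element $\gamma$ that is
strongly regular on the Euclidean factors and has rank one on the other
non-spherical factors. A non-discrete version of a theorem of
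Ruane~\cite{Ru01} is invoked to make the centralizer of $\gamma$ co-compact
on $\Min(\gamma)$. An argument of Hruska--Kleiner~\cite{HK05} and
Bieberbach's theorem finish the proof.

The proof below uses none of these steps. We arrange that the word length
of the Weyl group $W$ is additive on the positive cone of a subgroup
$A\cong\ZZ^d$. A copy of $A$ in the building is then determined by its
diagonal, which is a single sequence of chambers. The pigeonhole principle
provides a copy with periodic diagonal. All its shifts have periodic
diagonals too, and up to the group action there are only finitely many such
sequences. So the copy is periodic in every direction. This gives:

\begin{theorem}[See Theorem~\ref{thm:main}]
\label{thm:intro}
Let $(W,S)$ be a Coxeter system with $W$ infinite and $S$ finite, and let
$\Delta$ be a locally finite building of that type. If $\Delta$ contains a
$d$--flat (for instance a maximal one), then every closed, co-compact,
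type-preserving subgroup of $\Aut(\Delta)$ has a closed compact-by-$\ZZ^d$
subgroup.
\end{theorem}

Apart from basic facts on buildings and Davis complexes, and the Flat Torus
Theorem, we quote one result: the Caprace--Haglund theorem, which expresses
the dimension of flats in terms of $W$. It says nothing about groups acting
on $\Delta$ and serves only to identify the number $d$. It plays the same
role in \cite{Ci14}, through \cite[Proposition~3.1]{Ca09}.

Several ideas below have antecedents. Viewing apartments as points of a
$\ZZ^d$--shift goes back to Mozes~\cite{Mo95}; see also
Robertson--Steger~\cite{RS99}. Proposition~\ref{prop:cone} adapts to rank
$d$ the wall-counting used by Marquis~\cite[Section~4]{Ma14} for straight
elements, and is related to Noskov's description~\cite{No11} of the word
metric on abelian subgroups of $W$. Automorphisms with straight Weyl
displacement are studied by Baumgartner--Parkinson--Ramagge~\cite{BPR19}.
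Finally, the local constancy proved in Proposition~\ref{prop:finite} is a
permutation form of a conjugation lemma of
Caprace--Reid--Willis~\cite{CRW14}, and the choice of the integer $N$ there
is the first step of Willis' tidying procedure~\cite{Wi94}. We prove both
propositions in full.

\section{Preliminaries}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and length function
$\ell$, and $\Delta$ is a locally finite building of type $(W,S)$. We write
$\Ch(\Delta)$ for its set of chambers, $\delta$ for the Weyl distance and
$\dist=\ell\circ\delta$ for the gallery distance. Balls for $\dist$ are
finite. Flats and co-compactness refer to the Davis realization of $\Delta$.

We let $G$ be a closed, co-compact, type-preserving subgroup of
$\Aut(\Delta)$, with the topology of pointwise convergence on chambers.
Thus $G$ preserves $\delta$, it has finitely many orbits on $\Ch(\Delta)$,
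and the stabilizer $G_x$ of each chamber $x$ is compact and open.

\begin{definition}
Let $Y\subset W$. A map $f\colon Y\to\Ch(\Delta)$ is a
\textbf{$W$--isometry} if $\delta(f(u),f(v))=u^{-1}v$ for all $u,v\in Y$.
Such a map is injective.
\end{definition}

We need two standard properties of buildings. The first restates the fact
that a gallery of reduced type realizes the Weyl distance and is determined
by its type and its ends. The second is \cite[Theorem~3.6]{Ro89}.

\begin{lemma}[See Chapter~3 of \cite{Ro89}]
\label{lem:building}
\leavevmode
\begin{enumerate}[(i)]
\item Assume $\ell(uv)=\ell(u)+\ell(v)$. If $\delta(x,y)=u$ and
$\delta(y,z)=v$, then $\delta(x,z)=uv$, and $y$ is the only chamber with
these Weyl distances from $x$ and to $z$.
\item Every $W$--isometry defined on a subset of $W$ extends to $W$.
\end{enumerate}
\end{lemma}

Let $\Sigma$ be the Davis complex of $(W,S)$ and $C$ its fundamental
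chamber; see \cite{Da08} or \cite[Section~1]{CH09}. It is a proper
$\CAT(0)$ space, covered by the chambers $uC$ with $u\in W$, and $W$ acts on
it properly and co-compactly. The fixed set of a reflection is a
\textbf{wall}. The walls form a locally finite $W$--invariant family. Each
wall bounds two closed half-spaces, and each chamber lies in exactly one of
the two. The chambers $uC$ and $vC$ are separated by exactly
$\ell(u^{-1}v)$ walls. We also use the following facts.

\begin{lemma}
\label{lem:davis}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{(\cite[Lemma~3.4]{No11})} A geodesic segment with two points
in a wall lies in that wall. Hence a wall meets a flat in an affine
subspace, if at all.
\item \textup{(Flat Torus Theorem, \cite[Theorem~II.7.1]{BH99})} A subgroup
of $W$ isomorphic to $\ZZ^d$ stabilizes a $d$--flat of $\Sigma$, on which it
acts as a lattice of translations.
\end{enumerate}
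\end{lemma}

\section{The proof of the main theorem}

The first step concerns only the Coxeter group.

\begin{proposition}
\label{prop:cone}
If $W$ contains $\ZZ^d$, with $d\geq 1$, then it has a free abelian subgroup
$A$ with a basis $e_1,\dots,e_d$ such that
\[
\ell(uv)=\ell(u)+\ell(v)\quad\text{for all } u,v\in
A^+:=\{e_1^{n_1}\cdots e_d^{n_d} \;|\; n_1,\dots,n_d\geq 0\}.
\]
\end{proposition}

\begin{proof}
Let $A_0\leq W$ be isomorphic to $\ZZ^d$ and let $F$ be a flat as in
Lemma~\ref{lem:davis}(ii). We regard $A_0$ as a lattice in the vector space
$V$ of translations of $F$. Say that a wall \emph{cuts} $F$ if it meets $F$
without containing it. The traces of these walls on $F$ form a locally
finite, $A_0$--invariant family of proper affine subspaces. As $F/A_0$ is
compact, they have only finitely many directions
$V_1,\dots,V_k\subsetneq V$.

Pick a point $p\in F$ on no cutting wall. After conjugating $A_0$, we may
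assume that $p\in C$. Pick linearly independent $e_1,\dots,e_d\in A_0$ in an
open convex cone that avoids $V_1\cup\dots\cup V_k$. Only finitely many
walls contain $F$, and $A_0$ permutes the half-spaces they bound. Replacing
the $e_i$ by positive multiples, we may assume that
$A:=\langle e_1,\dots,e_d\rangle$ preserves each of these half-spaces.

Let $u,v\in A^+$ be non-trivial. The numbers $\ell(u)$, $\ell(v)$ and
$\ell(uv)$ count the walls separating $u^{-1}C$ from $C$, $C$ from $vC$, and
$u^{-1}C$ from $vC$, respectively. So it suffices to show that no wall $m$
separates $C$ from both $u^{-1}C$ and $vC$. Such a wall cannot contain $F$,
since $v$ would then preserve its two sides. On the other hand, it meets both
segments $[p,p-u]$ and $[p,p+v]$ of $F$. Hence it cuts $F$, so $p\notin m$,
and $m$ contains points $p-su$ and $p+tv$ with $s,t>0$. Then $su+tv$ lies in
some $V_j$. But it also lies in the chosen cone, a contradiction.
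\end{proof}

The second step is a finiteness statement for the diagonal action of $G$ on
sequences of chambers. It is obvious when $G$ is discrete.

\begin{proposition}
\label{prop:finite}
Let $D\geq0$. The sequences $(g^nx)_{n\in\ZZ}$, where $g\in G$,
$x\in\Ch(\Delta)$ and $\dist(x,gx)\leq D$, fall into finitely many
$G$--orbits.
\end{proposition}

\begin{proof}
This set of sequences is $G$--invariant and $G$ has finitely many orbits of
chambers, so we may fix $x$. The set $\{g\in G \;|\; \dist(x,gx)\leq D\}$ is
compact. It is therefore enough to show that the $G$--orbit of
$(g^nx)_{n\in\ZZ}$ is a locally constant function of $g$.

Fix $g$ and put $x_i=g^ix$. For $n\geq1$ let $U_n$ be the pointwise
stabilizer in $G$ of $x_1,\dots,x_n$. The finite sets $U_nx_0$ decrease with
$n$, so there is $N\geq1$ such that $U_nx_0=U_Nx_0$ for all $n\geq N$. Let
$h\in G$ agree with $g$ on $x_0,\dots,x_{N-1}$; such elements form a
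neighbourhood of $g$. Put $y_i=h^ix$, so that $y_i=x_i$ for $0\leq i\leq N$.

For each $n\geq N$ we construct $k_n\in G$ with $k_ny_i=x_i$ for
$0\leq i\leq n$, starting from $k_N=1$. Given $k_n$, the element
$k:=gk_nh^{-1}$ sends $y_i$ to $x_i$ for $1\leq i\leq n+1$. In particular
$k\in U_N$, and so $ky_0=kx_0\in U_Nx_0=U_{n+1}x_0$. Choose $u\in U_{n+1}$
with $uky_0=x_0$, and set $k_{n+1}:=uk$.

Now $g^{-n}k_{2n}h^n$ sends $y_i$ to $x_i$ for all $|i|\leq n$. These
elements lie in the compact group $G_x$, and any of their accumulation points
sends $y_i$ to $x_i$ for all $i\in\ZZ$.
\end{proof}

The link between flats of $\Delta$ and subgroups of $W$ is the following
result.

\begin{proposition}[See Caprace--Haglund {\cite[Theorem~E]{CH09}}]
\label{prop:rank}
The largest dimension of a flat in a building of type $(W,S)$ equals the
largest rank of a free abelian subgroup of $W$.
\end{proposition}

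Theorem~\ref{thm:intro} is thus a consequence of the next statement, whose
proof does not use Proposition~\ref{prop:rank}.

\begin{theorem}
\label{thm:main}
Let $\Delta$ be a locally finite building of type $(W,S)$, with $S$ finite,
and let $G$ be a closed, co-compact, type-preserving subgroup of
$\Aut(\Delta)$. If $W$ contains $\ZZ^d$, then $G$ has a closed
compact-by-$\ZZ^d$ subgroup.
\end{theorem}

\begin{proof}
We may assume $d\geq1$. Take $A$ as in Proposition~\ref{prop:cone} and put
$e:=e_1\cdots e_d$. Let $X$ be the set of $W$--isometries
$A\to\Ch(\Delta)$; it is non-empty by Lemma~\ref{lem:building}(ii). The
groups $G$ and $A$ act on $X$ by
\[
(h\varphi)(b):=h(\varphi(b)),\qquad (\varphi\cdot a)(b):=\varphi(ab)
\qquad (h\in G,\ a,b\in A),
\]
and the two actions commute.

\medskip\noindent\emph{Closing the diagonal.}
For any $\varphi\in X$, two of the chambers $\varphi(e^n)$ lie in the same
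$G$--orbit. Hence there are a chamber $c$, an element $g\in G$ and a power
$w=e^k$, with $k\geq1$, such that $\delta(c,gc)=w$. Then
$\delta(g^nc,g^{n+1}c)=w$ for all $n\in\ZZ$. As $\ell$ is additive on $A^+$,
Lemma~\ref{lem:building}(i) and induction give $\delta(g^ic,g^jc)=w^{j-i}$
for $i\leq j$. Thus $w^n\mapsto g^nc$ is a $W$--isometry on
$\langle w\rangle$. By Lemma~\ref{lem:building}(ii) it extends to some
$f\in X$.

\medskip\noindent\emph{Every $\varphi\in X$ is determined by its restriction
to $\langle w\rangle$.}
Given $a\in A$, take $n$ so large that $w^na$ and $a^{-1}w^n$ belong to
$A^+$. By Lemma~\ref{lem:building}(i), $\varphi(a)$ is the only chamber $y$
with $\delta(\varphi(w^{-n}),y)=w^na$ and
$\delta(y,\varphi(w^n))=a^{-1}w^n$.

\medskip\noindent\emph{Closing the other directions.}
The maps $gf$ and $f\cdot w$ agree on $\langle w\rangle$, so they are equal.
For every $a\in A$ we therefore have
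\[
(f\cdot a)(w^n)=g^nf(a)\quad\text{for all } n\in\ZZ,
\qquad\text{and}\qquad \delta(f(a),gf(a))=w.
\]
By Proposition~\ref{prop:finite} with $D=\ell(w)$, the restrictions of the
maps $f\cdot a$ to $\langle w\rangle$ fall into finitely many $G$--orbits.
By the previous paragraph, so do the maps $f\cdot a$ themselves. In other
words, the point $Gf$ of $G\backslash X$ has a finite $A$--orbit. Its
stabilizer $B$ has finite index in $A$, so $B\cong\ZZ^d$.

Let $H$ be the group of all $h\in G$ such that $hf=f\cdot b$ for some
$b\in B$. As $f$ is injective, $b$ is determined by $h$. The map $h\mapsto b$
is a homomorphism $H\to B$ because the two actions commute, and it is onto by
the definition of $B$. Its kernel $K$ is the pointwise stabilizer of $f(A)$
in $G$, a closed subgroup of $G_c$, hence compact. Finally $H\cap G_c=K$ and
$G_c$ is open, so $H$ is closed in $G$.
\end{proof}

\begin{remark}
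In \cite[Theorem~3.4]{Ci14} the result is stated with $d=\sum_i n_i+r$, where
the $n_i$ are the dimensions of the irreducible Euclidean factors of $W$ and
$r$ is the number of the other infinite irreducible factors. This form
follows from Theorem~\ref{thm:main} without Proposition~\ref{prop:rank}.
Indeed, a Euclidean factor contains its translation lattice $\ZZ^{n_i}$, and
any other infinite factor, being finitely generated and linear, contains
$\ZZ$.
\end{remark}

\begin{remark}
The proof also exhibits a periodic $d$--flat. An extension of $f$ to $W$
induces an isometry $\iota$ from $\Sigma$ onto an apartment of $\Delta$. Let
$F$ and $p\in F\cap C$ be as in the proof of Proposition~\ref{prop:cone}. If
$hf=f\cdot b$, then $h\circ\iota$ and $\iota\circ b$ agree on the orbit $Ap$,
hence on its convex hull $F$. So $H$ stabilizes $\iota(F)$ and acts on it
through the lattice $B$.
\end{remark}

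\end{document}
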